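\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Res{{\rm Res}}
\def\wt{{\rm wt}\,}
\def\Hom{{\rm Hom}}
\def\ord{{\rm ord}\,}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf Optimal weight bounds for the bimodules associated to vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Jiang constructed bimodules $A_{n,m}(V)$ as quotients of a vertex operator algebra $V$ and determined them when $V$ is rational. We prove that for any $V$ of CFT type, $A_{n,m}(V)$ is spanned by the monomials in strong generators which involve at most $(\sqrt n+\sqrt m)^2$ derivatives. For any rational $V$ we show that the isomorphism of Dong and Jiang is realized by vectors of weight at most $C(n+m+1)$. If $V$ is $C_2$-cofinite and of CFT type, rational or not, then weight $(\sqrt n+\sqrt m+C)^2$ suffices, and this is asymptotically optimal for every simple such $V\ne\C\1$. 2020MSC: 17B69
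\end{abstract}

\section{Introduction}

The action of a vertex operator algebra $V$ on the low degrees of its admissible modules is recorded by certain quotients of $V$. The first is Zhu's algebra $A(V)$ \cite{Z}, which was followed by the algebras $A_n(V)$ of \cite{DLM}. Dong and Jiang \cite{DJ} introduced the $A_n(V)$-$A_m(V)$-bimodules $A_{n,m}(V)=V/O_{n,m}(V)$, which record the maps from degree $m$ to degree $n$. For rational $V$ with irreducible modules $W^1,\dots,W^s$ they proved that
\begin{equation}\label{e1.1}
A_{n,m}(V)\cong\bigoplus_{l=0}^{\min\{m,n\}}\bigoplus_{i=1}^s\Hom_\C(W^i(m-l),W^i(n-l)).
\end{equation}

The relations $O_{n,m}(V)$ have since been clarified. Han \cite{Ha} identified $A_{n,m}(V)$ with a subquotient of the universal enveloping algebra of $V$. The simpler description of $O_{n,m}(V)$ conjectured in \cite{DJ} was obtained by Li \cite{L2} and Yiyi Zhu \cite{Zy}. For $m=n$, small sets of relations are studied in \cite{AB} and \cite{VW}, and the successive kernels are studied in \cite{DGK}. It is also known that $A_n(V)$ is finite dimensional for $C_2$-cofinite $V$ (see \cite{Bu}, \cite{Mi}, \cite{MNT}, \cite{Hu}).

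These results do not determine how much of $V$ is needed to produce $A_{n,m}(V)$. Write $V_{\le K}=\bigoplus_{k\le K}V_k$, and let $K(n,m)$ be the least integer $K\ge0$ such that
$$V=V_{\le K}+O_{n,m}(V),$$
with $K(n,m)=\infty$ if there is none. The space $O_{n,m}(V)$ contains vectors of the form $u_{-n-m-2}v$ plus terms of lower weight. So for $C_2$-cofinite $V$ of CFT type, the spanning set of Gaberdiel and Neitzke \cite{GN} gives $K(n,m)\le\frac12(n+m)^2+O(n+m+1)$. This quadratic bound is the best we know from earlier work. Under rationality alone, which is the hypothesis of (\ref{e1.1}), we know of no earlier bound.

In this paper we strengthen (\ref{e1.1}) with no additional hypothesis. For every rational $V$ there is a constant $C$ such that
\begin{equation}\label{e1.2}
K(n,m)\le C(n+m+1).
\end{equation}
Thus any family of linear maps on the right side of (\ref{e1.1}) is given by one vector of weight at most $C(n+m+1)$ (Theorem \ref{trat}). The bound (\ref{e1.2}) also holds without rationality if $V$ is of CFT type and strongly finitely generated and $\dim A(V)<\infty$. For $C_2$-cofinite $V$ of CFT type we prove the explicit bound
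\begin{equation}\label{e1.3}
K(n,m)\le(\sqrt n+\sqrt m+\sqrt2\,\Delta)^2,
\end{equation}
where $\Delta$ is the top weight of $V/C_2(V)$ (Theorem \ref{tc2}). If moreover $V$ is simple and $V\neq\C\1$, then
\begin{equation}\label{e1.4}
\lim_{n+m\to\infty}\frac{K(n,m)}{(\sqrt n+\sqrt m)^2}=1
\end{equation}
(Theorem \ref{topt}). So the leading term of $K(n,m)$ does not depend on $V$. We do not prove (\ref{e1.4}) under rationality alone, and the question whether rationality implies $C_2$-cofiniteness is not settled here.

The bounds come from a theorem on $A_{n,m}(V)$ for arbitrary $V$ (Theorem \ref{tmain}). For $V$ of CFT type it says that $A_{n,m}(V)$ is spanned by the vectors
$$a^1_{-k_1-1}\cdots a^r_{-k_r-1}\1,\qquad k_i\ge0,\quad k_1+\cdots+k_r\le(\sqrt n+\sqrt m)^2,$$
where the $a^i$ run through any set of strong generators. The case $m=n=0$ is the familiar fact that strong generators of $V$ generate $A(V)$. As an application we show that $\lim(\log\dim V_n)/\sqrt n$ exists for every simple, strongly finitely generated $V$ of CFT type (Theorem \ref{tgrowth}). Asymptotics of this kind are usually derived from modular transformations, as in \cite{KW}.

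Our method is to pass to the graded algebra of Li's increasing filtration \cite{L1}. There the relations of $A_{n,m}(V)$ become an interpolation problem on the lattice points of a polytope, which we solve uniformly in the dimension. In the rational case we also use a polynomial relation for the Virasoro element in $A(V)$, an idea taken from Dong and Zhang \cite{DZ}.

Section 2 recalls the results of \cite{DJ} and sets up the filtration. Section 3 contains the spanning theorems, Section 4 the bounds (\ref{e1.2}) and (\ref{e1.3}), and Section 5 the proof of (\ref{e1.4}). The interpolation estimate is proved in the Appendix.

For vertex operator algebras and admissible modules we follow \cite{LL} and \cite{DLM}. We say that $V$ is of CFT type if $V_0=\C\1$ and $V_k=0$ for $k<0$. This is assumed only where it is stated.

\section{A filtration of $A_{n,m}(V)$}

Let $V=(V,Y,\1,\omega)$ be a vertex operator algebra and let $m,n,p$ be nonnegative integers. For homogeneous $u\in V$ and $v\in V$ put
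\begin{eqnarray*}
u*_{m,p}^nv&=&\sum_{i=0}^p(-1)^i\binom{m+n-p+i}{i}\Res_z\frac{(1+z)^{\wt u+m}}{z^{m+n-p+i+1}}Y(u,z)v,\\
u\circ_m^nv&=&\Res_z\frac{(1+z)^{\wt u+m}}{z^{n+m+2}}Y(u,z)v,
\end{eqnarray*}
and $u(k)=u_{\wt u-1+k}$. These are extended linearly in $u$. The subspace $O_{n,m}(V)$ of \cite{DJ} contains all $u\circ_m^nv$. We write $[v]$ for the class of $v$ in $A_{n,m}(V)$. If $M=\bigoplus_{k\ge0}M(k)$ is an admissible module, then $o_{n,m}(v):M(m)\to M(n)$ denotes the restriction of $v(m-n)$.

We need the following results of \cite{DJ} (Theorem 2.9, Propositions 3.2, 3.4, 4.5, 4.6, Lemma 4.1, Theorems 4.13, 4.16 and Remark 4.15).

\begin{theorem}\label{tdj}
(1) The product $*_{m,p}^n$ induces a bilinear map $A_{n,p}(V)\times A_{p,m}(V)\to A_{n,m}(V)$. We have $A_{n,n}(V)=A_n(V)$, and the cases $p=n$ and $p=m$ give the bimodule structure. In particular $A_{0,0}(V)=A(V)$, and $O_{0,0}(V)$ is spanned by the vectors $u\circ_0^0v$.

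(2) On any admissible module, $o_{n,m}(v)=0$ for $v\in O_{n,m}(V)$, and $o_{n,m}(u*_{m,p}^nv)=o_{n,p}(u)o_{p,m}(v)$ for $u,v\in V$.

(3) $M_m=\bigoplus_{n\ge0}A_{n,m}(V)$ is an admissible module with $o_{n,p}(u)[v]=[u*_{m,p}^nv]$. In particular $[v]=o_{n,m}(v)[\1]$, where $[\1]\in A_{m,m}(V)$.

(4) The map $\phi=e^{L(1)}(-1)^{L(0)}$ induces a linear isomorphism from $A_{n,m}(V)$ to $A_{m,n}(V)$.

(5) Let $V$ be rational and let $W^1,\dots,W^s$ be its inequivalent irreducible admissible modules, with $W^i(0)\neq0$. Then each $W^i(k)$ is finite dimensional and (\ref{e1.1}) holds.
\end{theorem}

In \cite{DJ}, (2) is stated for modules with $M(0)\ne0$. The general case follows by adding a direct summand.

We now define the filtration. For homogeneous $u$ set $|u|=\max\{\wt u,1\}$. A {\em word} of {\em length} $r\geq 0$ is a vector
$$u^1_{p_1}\cdots u^r_{p_r}\1$$
with $u^i$ homogeneous and $p_i\in\Z$. Its {\em size} is $\sum|u^i|$. If $p_i=-k_i-1<0$ for all $i$, we call it a {\em monomial} in $u^1,\dots,u^r$ of {\em order} $\sum k_i$. The weight of a monomial is at most its size plus its order.

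Let $G_d$ be the span of the words of size at most $d$. The $G_d$ are graded subspaces with $G_{-1}=0$, $G_0=\C\1$ and $V_{\le d}\subset G_d$ for $d\ge1$. For $V$ of CFT type this is the filtration of \cite{L1}. The use of $|u|$, which also occurs in \cite{VW}, allows us to include nonpositive weights.

\begin{lem}\label{lfil}
(1) Each $G_d$ is stable under $L(-1)$, $L(1)$ and $\phi$.

(2) If $u\in G_d$ and $v\in G_e$, then $u_pv\in G_{d+e}$ for all $p$, and $u_pv\in G_{d+e-1}$ for $p\ge0$. In particular $u*_{m,p}^nv\in G_{d+e}$.
\end{lem}

\pf Part (1) follows from $[L(-1),u_p]=-pu_{p-1}$ and $[L(1),u_p]=(2\wt u-p-2)u_{p+1}+(L(1)u)_p$.

For (2), let $a,b$ be homogeneous. Then $[a_p,b_q]=\sum_{i\ge0}\binom pi(a_ib)_{p+q-i}$ and $|a_ib|<|a|+|b|$ for $i\ge0$. If $p\ge0$, then $a_p\1=0$, so moving $a_p$ to the right in a word shows that $a_pG_e\subset G_{|a|+e-1}$. We may assume that $u$ is a word, and we use induction on its length. The case $u=\1$ is clear. For $u=a_qu'$ we have
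$$u_pv=\sum_{i\ge0}(-1)^i\binom qi\left(a_{q-i}u'_{p+i}v-(-1)^qu'_{p+q-i}a_iv\right).$$
All terms lie in $G_{d+e}$ by induction. If $p\geq0$, each term contains one of the nonnegative modes $u'_{p+i}$ and $a_i$, so it lies in $G_{d+e-1}$. \qed

\medskip
Set $R_d=G_d/G_{d-1}$ and $R=\bigoplus_{d\ge0}R_d$. By Lemma \ref{lfil}, skew symmetry and the last formula, $u_{-1}v$ induces a commutative associative product on $R$ (cf. \cite{L1}). The operators $L(-1)$ and $L(0)$ induce derivations $\partial$ and $H$ of $R$ which preserve each $R_d$. We put
$$\theta=\partial+H.$$
For homogeneous $u$ let $\bar u$ be its class in $R_{|u|}$. The space $R_d$ is spanned by the classes of the monomials of size $d$, and the class of $u^1_{-k_1-1}\cdots u^r_{-k_r-1}\1$ is $\prod_i\partial^{k_i}\bar u^i/k_i!$.

The next lemma expresses the residues used in \cite{DJ} in terms of $\theta$.

\begin{lem}\label{lsym}
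Let $u\in G_d$ be homogeneous and $v\in G_e$, with classes $x\in R_d$ and $y\in R_e$. For $N\ge0$, the class of $\Res_z(1+z)^{\wt u+m}z^{-N-1}Y(u,z)v$ in $R_{d+e}$ is $\left(\binom{\theta+m}{N}x\right)y$.
\end{lem}

\pf Put $w=\wt u$. By Lemma \ref{lfil} only the negative modes of $u$ contribute. So the class is $c_Ny$, where
$$c(z)=\sum_{N\ge0}c_Nz^N=(1+z)^{w+m}e^{z\partial}x.$$
Since $H\partial^jx=(w+j)\partial^jx$, we have $Hc(z)=(w+z\partial)c(z)$. Hence
$$(1+z)c'(z)=\left(w+m+(1+z)\partial\right)c(z)=(\theta+m)c(z).$$
This gives $(N+1)c_{N+1}=(\theta+m-N)c_N$, and $c_0=x$. \qed

\section{Spanning sets of $A_{n,m}(V)$}

Fix $m,n\ge0$ and put
$$P=(\sqrt n+\sqrt m)^2,\qquad q(t)=\prod_{j=-m}^n(t-j).$$
Let $I_d$ be the image of $O_{n,m}(V)\cap G_d$ in $R_d$. Then $R_d/I_d$ is the $d$-th graded piece of $A_{n,m}(V)$ for the induced filtration. Lemma \ref{lsym} with $N=n+m+1$, applied to $u\circ_m^nv$, gives
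\begin{equation}\label{e3.1}
(q(\theta)x)\,y\in I_{d+e}\qquad(x\in R_d,\ y\in R_e).
\end{equation}

Let $u^1,\dots,u^r$ be homogeneous and $d=\sum|u^i|$. Define a linear map
$$\mu:\C[t_1,\dots,t_r]\to R_d,\qquad\mu(t_1^{k_1}\cdots t_r^{k_r})=\prod_{i=1}^r\theta^{k_i}\bar u^i.$$
Now $\theta^k\bar u^i-\partial^k\bar u^i$ is a combination of the $\partial^j\bar u^i$ with $j<k$. So for every $p$, $\mu$ maps the polynomials of degree at most $p$ onto the span of the classes of the monomials in $u^1,\dots,u^r$ of order at most $p$. Let
\begin{equation}\label{e3.2}
\Pi^r_{n,m}=\Big\{k\in\Z^r\ \Big|\ \sum_{k_i>0}k_i\le n,\ \ \sum_{k_i<0}|k_i|\le m\Big\}.
\end{equation}

\begin{lem}\label{lpi}
If $f\in\C[t_1,\dots,t_r]$ vanishes on $\Pi^r_{n,m}$, then $\mu(f)\in I_d$.
\end{lem}

\pf For a nonempty $X\subset\{1,\dots,r\}$ put $t_X=\sum_{i\in X}t_i$. Since $\theta$ is a derivation,
$$\mu\left(q(t_X)t_1^{k_1}\cdots t_r^{k_r}\right)=\Big(q(\theta)\prod_{i\in X}\theta^{k_i}\bar u^i\Big)\prod_{i\notin X}\theta^{k_i}\bar u^i,$$
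which lies in $I_d$ by (\ref{e3.1}). So $\mu(J)\subset I_d$, where $J$ is the ideal generated by all $q(t_X)$.

The ideal $J$ contains $q(t_1),\dots,q(t_r)$, and $q$ has simple roots. Hence $\C[t_1,\dots,t_r]/J$ is a quotient of the algebra of functions on $\{-m,\dots,n\}^r$. It follows that $J$ consists of all polynomials which vanish on the zero set of $J$. A point $k$ lies in this zero set if and only if every partial sum $\sum_{i\in X}k_i$ is an integer between $-m$ and $n$, that is, $k\in\Pi^r_{n,m}$. \qed

\medskip
Here is our main result for arbitrary $V$.

\begin{theorem}\label{tmain}
Let $V$ be any vertex operator algebra. Modulo $G_{d-1}+(O_{n,m}(V)\cap G_d)$, every monomial of size $d$ is a linear combination of monomials in the same vectors of order at most $P=(\sqrt n+\sqrt m)^2$. Consequently, for all $d\geq0$,
\begin{eqnarray}
G_d&\subset&O_{n,m}(V)+G_{d-1}+(G_d\cap V_{\le d+P}),\label{e3.3}\\
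G_d&\subset&O_{n,m}(V)+V_{\le d+P}.\label{e3.4}
\end{eqnarray}
\end{theorem}

\pf The class of the monomial in $R_d$ is $\mu(f)$ for some polynomial $f$. By Proposition \ref{pint} in the Appendix, $f$ agrees on $\Pi^r_{n,m}$ with a polynomial $f_0$ of degree at most $P$. By Lemma \ref{lpi}, $\mu(f)-\mu(f_0)\in I_d$. This is the first assertion. It implies (\ref{e3.3}), and (\ref{e3.4}) follows by induction on $d$. \qed

\medskip
Now let $V$ be of CFT type. Let $S$ be a set of homogeneous vectors of positive weight which strongly generates $V$. This means that the monomials in elements of $S$ span $V$.

\begin{lem}\label{lgen}
$R_d$ is spanned by the classes of the monomials in elements of $S$ of size $d$.
\end{lem}

\pf A vector $u$ of weight $w>0$ is a combination of monomials in $S$ of weight $w$. These have size at most $w$, with equality only if the order is zero. So $\bar u$ is a polynomial in the $\bar a$ for $a\in S$. If $w=0$, then $u\in G_0$ and $\bar u=0$. The algebra $R$ is generated by the $\partial^k\bar u$, and $\partial$ is a derivation. Hence $R$ is generated by the $\partial^k\bar a$ for $a\in S$ and $k\geq 0$. \qed

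\begin{theorem}\label{tgen}
Let $V$ be of CFT type and strongly generated by $S$.

(1) $A_{n,m}(V)$ is spanned by the monomials in elements of $S$ of order at most $(\sqrt n+\sqrt m)^2$.

(2) Those among them of length at most $n+m$ generate $A_{n,m}(V)$ under the left action of the elements of $S$. If $S$ is finite, then $A_{n,m}(V)$ is a finitely generated left $A_n(V)$-module and $A_n(V)$ is a finitely generated algebra.
\end{theorem}

\pf Part (1) follows from Theorem \ref{tmain} and Lemma \ref{lgen} by induction on the size.

For (2), Lemma \ref{lsym} shows that for $a\in S$ and $v\in G_e$ with class $y\in R_e$, the class of $a*_{m,n}^nv$ in $R_{\wt a+e}$ is $(\epsilon(\theta)\bar a)\,y$, where
$$\epsilon(t)=\sum_{i=0}^n(-1)^i\binom{m+i}i\binom{t+m}{m+i}=\binom{t+m}m\sum_{i=0}^n(-1)^i\binom ti.$$
We have $\epsilon(0)=1$, and $\epsilon(j)=0$ for every other integer $j$ with $-m\le j\le n$.

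Let $U\subset V$ be the preimage of the subspace generated as in (2). Assume that $G_{d-1}\subset U$. Take $a^1,\dots,a^r\in S$ of total weight $d$, and let $\mu$ be the corresponding map. By Lemma \ref{lgen}, to prove $G_d\subset U$ it suffices to show that every $\mu(f)$ is the class of an element of $U\cap G_d$. If $r\le n+m$, this follows from Theorem \ref{tmain}.

Suppose that $r>n+m$. Then every $k\in\Pi^r_{n,m}$ has a zero coordinate. If $k_i=0$, the characteristic function of $\{k\}$ on $\Pi^r_{n,m}$ is given by a polynomial $\epsilon(t_i)f_1$, where $f_1$ does not involve $t_i$. By Lemma \ref{lpi} we may assume that $f$ is of this form. Then $\mu(f)$ is the class of $a^i*_{m,n}^nv$ for some $v\in G_{d-\wt a^i}\subset U$, as required. \qed

\medskip
For $n=0$ the finite generation in (2) is a form of the Poincar\'e--Birkhoff--Witt property of \cite{KL}.

\section{Connection to rationality and $C_2$-cofiniteness}

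Let $D(n,m)$ be the least $d\ge0$ with $V=G_d+O_{n,m}(V)$, or $\infty$ if there is none. By (\ref{e3.4}),
\begin{equation}\label{e4.1}
K(n,m)\le D(n,m)+(\sqrt n+\sqrt m)^2.
\end{equation}
Also $D(n,m)=D(m,n)$ by Theorem \ref{tdj}(4) and Lemma \ref{lfil}(1). We bound $D(n,m)$ first for $m=0$ and then in general.

Suppose that $A(V)$ is finite dimensional. Let $f(t)=\sum_jc_jt^j$ be the minimal polynomial of $[\omega]$ in $A(V)$. Let $N(V)\ge0$ be the largest integer which is a difference of two roots of $f$.

\begin{lem}\label{lsug}
There is an integer $\delta\ge2$ such that for all $n>N(V)$, the space $A_{n,0}(V)$ is spanned by the products $[u*_{0,k}^nv]$ with $u\in V_{\le\delta}$, $0\le k<n$ and $[v]\in A_{k,0}(V)$.
\end{lem}

\pf Write $*$ for $*_{0,0}^0$ and $\circ$ for $\circ_0^0$. For homogeneous $a,b$, the Jacobi identity on an admissible module gives
$$\sum_{j\ge0}\binom pj(a_{r+j}b)_{p+q-j}=\sum_{i\ge0}(-1)^i\binom ri\left(a_{p+r-i}b_{q+i}-(-1)^rb_{q+r-i}a_{p+i}\right).$$
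Take $p=\wt a$, and take $(r,q)$ to be $(-1,\wt b-1)$ and then $(-2,\wt b)$. We obtain
\begin{eqnarray}
(a*b)(0)&=&a(0)b(0)+\sum_{k\ge1}\left(a(-k)b(k)+b(-k)a(k)\right),\label{e4.2}\\
(a\circ b)(0)&=&\sum_{k\ge1}k\left(a(-k)b(k)-b(-k)a(k)\right).\label{e4.3}
\end{eqnarray}
By linearity these hold for all $a,b\in V$.

Put $\omega^{(0)}=\1$ and $\omega^{(j)}=\omega^{(j-1)}*\omega$. Since $f([\omega])=0$, we can write $\sum_jc_j\omega^{(j)}$ as a finite sum $\sum_ia^i\circ b^i$. Choose $\delta\ge2$ such that $V_{\le\delta}$ contains all $a^i$, all $b^i$, and $\omega^{(j)}$ for $j\le\deg f$. Let $M=M_0$, and let $M^-$ be the span of the $u(-k)w$ with $u\in V_{\le\delta}$, $k\ge1$ and $w\in M$. By (\ref{e4.2}) and induction, $\omega^{(j)}(0)-L(0)^j$ maps $M$ into $M^-$ for $j\le\deg f$. Together with (\ref{e4.3}) this gives
$$f(L(0))M\subset M^-.$$

Every element of $M(n)=A_{n,0}(V)$ has the form $v(-n)[\1]$, and $f(L(0))[\1]=0$. So $f(L(0)-n)=0$ on $M(n)$. For $n>N(V)$ the polynomials $f(t)$ and $f(t-n)$ are coprime, so $f(L(0))$ is invertible on $M(n)$. Thus $M(n)\subset M^-$, and the lemma follows from Theorem \ref{tdj}(3). \qed

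\medskip
The following lemma is essentially known (cf. \cite{DGK} for $m=n$).

\begin{lem}\label{lker}
For $m,n\ge1$, the image of $O_{n-1,m-1}(V)$ in $A_{n,m}(V)$ lies in the span of $A_{n,0}(V)*_{m,0}^nA_{0,m}(V)$.
\end{lem}

\pf Let $M'(k)\subset M_m(k)$ be the span of $A_{k,0}(V)*_{m,0}^kA_{0,m}(V)$. By Theorem \ref{tdj}(2) and (3), $M'=\bigoplus_kM'(k)$ is a submodule of $M_m$, and $M'(0)=M_m(0)$. So $M_m/M'$ is still admissible after all degrees are lowered by one, and the image of $[\1]$ then has degree $m-1$. If $v\in O_{n-1,m-1}(V)$, then $v(m-n)$ kills this image by Theorem \ref{tdj}(2). Hence $[v]=v(m-n)[\1]\in M'(n)$. \qed

\begin{theorem}\label{tlin}
Suppose that $A(V)$ is finite dimensional, and that so is $A_{k,0}(V)$ for $k\le N(V)$. Then there is a constant $C$ such that for all $m,n\ge0$,
$$D(n,m)\le C(n+m+1),\quad K(n,m)\le C(n+m+1),\quad\dim A_{n,m}(V)\le C^{n+m+1}.$$
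The hypothesis holds if $V$ is rational. It also holds if $V$ is of CFT type and strongly finitely generated and $\dim A(V)<\infty$.
\end{theorem}

\pf Let $D_0=\max_{k\le N(V)}D(k,0)$, which is finite. By Lemmas \ref{lsug} and \ref{lfil}(2), for $n>N(V)$ we have
$$D(n,0)\le\delta+\max_{k<n}D(k,0),\qquad\dim A_{n,0}(V)\le\dim V_{\le\delta}\sum_{k<n}\dim A_{k,0}(V).$$
So $D(n,0)\le D_0+\delta n$ for all $n$, and $\dim A_{n,0}(V)$ grows at most exponentially. The same is true of $D(0,n)$ and $\dim A_{0,n}(V)$. By Lemma \ref{lker}, for $m,n\ge1$,
\begin{eqnarray*}
D(n,m)&\le&\max\{D(n-1,m-1),\ D(n,0)+D(0,m)\},\\
\dim A_{n,m}(V)&\le&\dim A_{n-1,m-1}(V)+\dim A_{n,0}(V)\dim A_{0,m}(V).
\end{eqnarray*}
Induction gives $D(n,m)\le2D_0+\delta(n+m)$ and the bound on the dimension. By (\ref{e4.1}), $K(n,m)\le2D_0+(\delta+2)(n+m)$.

If $V$ is rational, the hypothesis holds by Theorem \ref{tdj}(5). In the other case, $A_{0,k}(V)$ is a finitely generated $A(V)$-module by Theorem \ref{tgen}(2). So it is finite dimensional, and so is $A_{k,0}(V)$ by Theorem \ref{tdj}(4). \qed

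\medskip
We can now give the stronger form of (\ref{e1.1}).

\begin{theorem}\label{trat}
Let $V$ be any rational vertex operator algebra, and let $W^1,\dots,W^s$ be its inequivalent irreducible admissible modules, with $W^i(0)\ne0$. There is a constant $C$ such that for all $m,n\ge0$, the action of $v(m-n)$ induces an isomorphism
$$\frac{V_{\le K}}{V_{\le K}\cap O_{n,m}(V)}\ \cong\ \bigoplus_{l=0}^{\min\{m,n\}}\bigoplus_{i=1}^s\Hom_\C(W^i(m-l),W^i(n-l))$$
whenever $K\ge C(n+m+1)$.
\end{theorem}

\pf By Theorem \ref{tlin} the left side is $A_{n,m}(V)$. The map is well defined by Theorem \ref{tdj}(2), applied to the $W^i$ with degrees raised by $l$. Since $V$ is rational, $M_m$ is a direct sum of modules $W^i$ with degrees raised by nonnegative integers. So if $[v]$ is in the kernel, then $o_{n,m}(v)=0$ on $M_m(m)$, and $[v]=o_{n,m}(v)[\1]=0$. The two sides have the same finite dimension by Theorem \ref{tdj}(5). \qed

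\medskip
We turn to $C_2$-cofinite vertex operator algebras. Recall that $C_2(V)$ is the span of all $u_{-2}v$. Let $V$ be of CFT type, and let $S$ be a set of homogeneous vectors of positive weight such that $S\cup\{\1\}$ gives a basis of $V/C_2(V)$. By \cite[Proposition 8]{GN}, $V$ is spanned by the vectors
\begin{equation}\label{e4.4}
a^1_{-n_1}\cdots a^r_{-n_r}\1,\qquad a^i\in S,\quad n_1>\cdots>n_r>0.
\end{equation}

\begin{theorem}\label{tc2}
Let $V$ be $C_2$-cofinite and of CFT type, and let $\Delta$ be the largest weight occurring in $V/C_2(V)$. Then for all $m,n\ge0$,
$$K(n,m)\le(\sqrt n+\sqrt m+\sqrt2\,\Delta)^2.$$
If $V$ is also rational, then the isomorphism in Theorem \ref{trat} holds with $K$ equal to this bound.
\end{theorem}

\pf A vector (\ref{e4.4}) of weight $w$ satisfies $w\ge r(r+1)/2$, so its size is at most $\Delta\sqrt{2w}$. Hence $V_w\subset G_{d-1}$ whenever $d>\Delta\sqrt{2w}$.

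Put $P=(\sqrt n+\sqrt m)^2$ and $K=(\sqrt P+\sqrt2\Delta)^2$. We prove that $G_d\subset O_{n,m}(V)+V_{\le K}$ by induction on $d$. By (\ref{e3.3}) it is enough to consider $V_w$ with $K<w\le d+P$. Multiplying $\sqrt w>\sqrt P+\sqrt2\Delta$ by $\sqrt w$ gives $w>P+\Delta\sqrt{2w}$. So $d\ge w-P>\Delta\sqrt{2w}$ and $V_w\subset G_{d-1}$. This completes the induction. The last assertion follows as in Theorem \ref{trat}. \qed

\section{Growth and optimality}

In this section $V\ne\C\1$ is simple and of CFT type, and is strongly generated by a finite set $S$. Let $\nu$ be the number of elements of $S$ and let $\Delta$ be their largest weight. Put $B(t)=\dim V_{\le t}$ for real $t\ge0$. We shall compare $\dim A_{n,m}(V)$ with $B(t)$.

\begin{lem}\label{lcount}
For integers $d\ge0$ and $\ell\ge1$, the image of $G_d$ in $A_{n,m}(V)$ has dimension at most
$$(d+1)^{\nu\ell}\,B\left((1+\Delta/\ell)(\sqrt n+\sqrt m)^2\right).$$
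\end{lem}

\pf The dimension is $\sum_{e\le d}\dim R_e/I_e$. By Theorem \ref{tmain} and Lemma \ref{lgen}, it is at most the dimension of the subspace of $R$ spanned by the products $\prod_i\partial^{k_i}\bar a^i$ with $a^i\in S$, $\sum\wt a^i\le d$ and $\sum k_i\le P$. Write such a product as $xy$, where $x$ contains the factors with $k_i<\ell$. There are at most $(d+1)^{\nu\ell}$ possibilities for $x$. The product $y$ has at most $P/\ell$ factors, so its weight is at most $P+\Delta P/\ell$. Finally, the part of $R$ of weight at most $t$ has dimension $B(t)$. \qed

\begin{lem}\label{lhom}
For the module $V$ we have $o_{n,m}(G_{n+\Delta m})=\Hom_\C(V_m,V_n)$.
\end{lem}

\pf Let $0\ne w\in V_m$. The span of all $u_pw$ is a nonzero ideal of $V$ \cite[Proposition 4.5.6]{LL}, so it contains $\1$. Thus the maps $o_{0,m}(u)$ have no common kernel on $V_m$, and they form all of $\Hom_\C(V_m,V_0)$. Since $A(V)$ acts on $V_0$ by scalars, Theorem \ref{tgen}(2) shows that $o_{0,m}(G_{\Delta m})=\Hom_\C(V_m,V_0)$. For $u\in V_n\subset G_n$ we have $o_{n,0}(u)\1=u$. The composites of these two kinds of maps span $\Hom_\C(V_m,V_n)$. Now use Theorem \ref{tdj}(2) and Lemma \ref{lfil}(2). \qed

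\medskip
These lemmas say that $\log B(t^2)$ is almost superadditive. We combine this with a version of Fekete's lemma with error terms, in the spirit of \cite{BE}.

\begin{theorem}\label{tgrowth}
Let $V\neq\C\1$ be a simple, strongly finitely generated vertex operator algebra of CFT type. Then the limits
$$\gamma=\lim_{t\to\infty}\frac{\log B(t)}{\sqrt t}=\lim_{n\to\infty}\frac{\log\dim V_n}{\sqrt n}$$
exist, and $0<\gamma<\infty$.
\end{theorem}

\pf Put $g(t)=\log B(t^2)$. Let $s,t\ge0$ and $T\ge\max\{s+t,2\}$. Choose $n\le s^2$ and $m\le t^2$ such that $B(s^2)\le(s^2+1)\dim V_n$ and $B(t^2)\le(t^2+1)\dim V_m$. Apply Lemma \ref{lhom}, and then Lemma \ref{lcount} with $d=n+\Delta m\le\Delta T^2$ and $\ell=\lceil\sqrt T\rceil$. This gives
\begin{equation}\label{e5.1}
g(s)+g(t)\le g(T+\Delta\sqrt T)+C\sqrt T\log T,
\end{equation}
where $C$ depends only on $\nu$ and $\Delta$.

For $t\ge1$ put $h(t)=g(t-t^{3/4})-t^{3/4}$. Suppose that $s\le t\le2s$. Then $s$ and $t$ are at most $\frac23(s+t)$, so
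$$s^{3/4}+t^{3/4}\ge(3/2)^{1/4}(s+t)^{3/4}>\tfrac{11}{10}(s+t)^{3/4}.$$
Apply (\ref{e5.1}) to $s-s^{3/4}$ and $t-t^{3/4}$, with $T=s+t-\frac{11}{10}(s+t)^{3/4}$. For large $s$, both $\Delta\sqrt T$ and $C\sqrt T\log T$ are less than $\frac1{10}(s+t)^{3/4}$. Since $g$ is nondecreasing, there is $t_0$ such that
$$h(s)+h(t)\le h(s+t)\qquad(t_0\le s\le t\le2s).$$
Writing $k=\lfloor k/2\rfloor+\lceil k/2\rceil$, we get $h(kt)\ge kh(t)$ by induction for all integers $k\ge1$ and all $t\ge t_0$. For $T\ge t$ and $k=\lfloor T/t\rfloor$ it follows that $g(T)\ge h(kt)\ge kh(t)$. Hence
$$\liminf_{T\to\infty}\frac{g(T)}T\ge\limsup_{t\to\infty}\frac{h(t)}t=\limsup_{t\to\infty}\frac{g(t)}t,$$
and the first limit exists in $[0,\infty]$. The operator $L(-1)$ is injective on $V_k$ for $k\ge1$, so $\dim V_n\le B(n)\le1+n\dim V_n$ for $n\geq1$. Thus the second limit equals the first.

By Lemma \ref{lgen}, $B(t)$ is at most the number of $\nu$-colored partitions of integers up to $t$. So $\gamma<\infty$. Since $V\ne V_0$, we have $\omega\ne0$. The subalgebra generated by $\omega$ is therefore either a universal Virasoro vertex operator algebra or a minimal model $L(c_{p,q},0)$ with $pq>6$ \cite{FF}. The logarithm of the dimension of its weight $n$ subspace is asymptotic to $\pi\sqrt{2\tilde cn/3}$, where $\tilde c=1$ or $\tilde c=1-6/(pq)$ respectively (see \cite{FF}, \cite{KW}). Hence $\gamma>0$. \qed

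\medskip
Finally we show that the bounds of Section 4 cannot be improved in their leading order.

\begin{theorem}\label{topt}
Let $V$ and $\gamma$ be as in Theorem \ref{tgrowth}, and suppose that $\dim A(V)<\infty$. Then, as $n+m\to\infty$,
$$\frac{\log\dim A_{n,m}(V)}{\sqrt n+\sqrt m}\to\gamma,\qquad\liminf\frac{K(n,m)}{(\sqrt n+\sqrt m)^2}\ge1.$$
In particular, (\ref{e1.4}) holds for every simple $C_2$-cofinite vertex operator algebra $V\ne\C\1$ of CFT type.
\end{theorem}

\pf By Lemma \ref{lhom}, $\dim A_{n,m}(V)\ge\dim V_n\dim V_m$. Raising the degrees of the module $V$ by one gives also $\dim A_{n,m}(V)\ge\dim V_{n-1}\dim V_{m-1}$ for $m,n\ge1$. We use the second inequality when $\min\{m,n\}=1$, since $V_1$ may be zero, and the first otherwise. For $k\ge2$ we have $0\neq L(-1)^{k-2}\omega\in V_k$. So for each $\varepsilon>0$, Theorem \ref{tgrowth} gives a constant $C_\varepsilon$ such that $\log\dim V_k\ge(\gamma-\varepsilon)\sqrt k-C_\varepsilon$ for all $k\ge0$ with $k\ne1$. Therefore
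$$\liminf\frac{\log\dim A_{n,m}(V)}{\sqrt n+\sqrt m}\ge\gamma.$$

By Theorem \ref{tlin}, $A_{n,m}(V)$ is the image of $G_d$ for some $d\le C(n+m+1)$. Lemma \ref{lcount} then bounds the upper limit by $\gamma\sqrt{1+\Delta/\ell}$ for every $\ell$. This proves the first assertion. The second follows from $B(K(n,m))\ge\dim A_{n,m}(V)$ and Theorem \ref{tgrowth}.

A $C_2$-cofinite $V$ of CFT type is strongly finitely generated by (\ref{e4.4}), and $A(V)$ is finite dimensional by Theorem \ref{tc2}. So (\ref{e1.4}) follows from the second assertion and Theorem \ref{tc2}. \qed

\section{Appendix}

We prove here the interpolation estimate used in Theorem \ref{tmain}. The first proposition is modelled on the Schwartz--Zippel lemma with multiplicities of \cite{DKSS}. The duality in the proof of the second is standard (see for example \cite{Gu}).

Let $F=\sum_kc_kx^k$ be a nonzero Laurent polynomial in $x_1,\dots,x_r$. Denote by $\ord F$ its order of vanishing at $(1,\dots,1)$, and put
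$$h_F(y)=\max\{y_1k_1+\cdots+y_rk_r\mid c_k\ne0\}\qquad(y\in{\mathbb R}^r).$$
Both $\ord F$ and $h_F$ are additive on products. Fix $\alpha,\beta>0$ with $\alpha+\beta=1$. Let $\xi_1,\dots,\xi_r$ be independent random variables, each equal to $1/\alpha$ with probability $\alpha$ and to $-1/\beta$ with probability $\beta$. Then $\E\,\xi_i=0$ and $\E\max\{\xi_i,0\}=1$.

\begin{prop}\label{pord}
For every nonzero Laurent polynomial $F$, we have $\ord F\le\E\,h_F(\xi_1,\dots,\xi_r)$.
\end{prop}

\pf We use induction on $r$. For $r=0$ both sides are zero. Write $F=(x_r-1)^jQ$, where $Q_0=Q|_{x_r=1}$ is nonzero. Then
$$\ord F=j+\ord Q\le j+\ord Q_0.$$
Also $h_F(y)=j\max\{y_r,0\}+h_Q(y)$, so $\E\,h_F=j+\E\,h_Q$.

Fix $y'\in{\mathbb R}^{r-1}$, and choose an exponent $k'$ of $Q_0$ with $y'\cdot k'=h_{Q_0}(y')$. Then $(k',l)$ is an exponent of $Q$ for some $l$. Hence $h_Q(y',\xi_r)\ge h_{Q_0}(y')+l\xi_r$. Averaging over $\xi_r$ and then over $y'=(\xi_1,\dots,\xi_{r-1})$ gives $\E\,h_Q\ge\E\,h_{Q_0}$. By induction $\E\,h_{Q_0}\ge\ord Q_0$, and the result follows. \qed

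\begin{prop}\label{pint}
For all $r,m,n\ge0$, every function on the set $\Pi^r_{n,m}$ of (\ref{e3.2}) is the restriction of a polynomial of total degree at most $(\sqrt n+\sqrt m)^2$.
\end{prop}

\pf Suppose not, and put $P=(\sqrt n+\sqrt m)^2$. Then there are scalars $c_k$ for $k\in\Pi^r_{n,m}$, not all zero, such that $\sum_kc_kf(k)=0$ for every polynomial $f$ of degree at most $P$. Let $F=\sum_kc_kx^k$. A partial derivative of $F$ of order $j$ at $(1,\dots,1)$ has the form $\sum_kc_kf(k)$ with $\deg f=j$. So $\ord F>P$.

On the other hand, for $k\in\Pi^r_{n,m}$ and every value of $\xi$,
$$\sum_i\xi_ik_i\le\frac1\alpha\sum_{k_i>0}k_i+\frac1\beta\sum_{k_i<0}|k_i|\le\frac n\alpha+\frac m\beta.$$
By Proposition \ref{pord}, $\ord F\le n/\alpha+m/\beta$. The infimum of the right side over $\alpha,\beta>0$ with $\alpha+\beta=1$ is $P$. This is a contradiction. \qed

\end{document}
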